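# Hajłasz–Sobolev imbeddings on arbitrary bounded domains: removing the separation and slice conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou characterized the bounded domains that support the Hajłasz–Sobolev–Poincaré imbedding or the Hajłasz–Trudinger imbedding, assuming a separation property or a slice property, respectively. We give necessary and sufficient conditions for both imbeddings on every bounded domain, in his full range of exponents. The conditions also apply to the classical Sobolev–Poincaré and Trudinger inequalities and to the improved fractional Sobolev–Poincaré inequality. We deduce that the $(s,p)$ imbedding implies the John condition whenever $\dim_A\partial\Omega<n-sp$, and that this threshold is exact. We also deduce that an arbitrary bounded domain is a John domain if and only if it supports all the Hajłasz–Sobolev–Poincaré imbeddings.

## 1. Introduction

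Throughout, $\Omega\subset\mathbb R^n$, $n\ge2$, is a bounded domain, $x_0\in\Omega$ is fixed, and $d(x)=\operatorname{dist}(x,\partial\Omega)$. The exponents satisfy
$$0<s\le1,\qquad \frac n{n+s}<p\le\frac ns,\qquad\text{and we put }\ \beta=n-sp .$$
The seminorm $\|u\|_{\dot M^{s,p}_{\rm ball}(\Omega)}$ is the infimum of $\|g\|_{L^p(\Omega)}$ over all $g\ge0$ such that
$$|u(x)-u(y)|\le|x-y|^s\,(g(x)+g(y))\tag{1.1}$$
for all $x,y$ outside a null set with $|x-y|<d(x)/2$. We study the imbedding
$$\|u-u_\Omega\|_X\le C\|u\|_{\dot M^{s,p}_{\rm ball}(\Omega)}.\tag{1.2}$$
If $\beta>0$, then $X=L^q(\Omega)$ with $q=np/\beta>1$, and (1.2) is called HSP$(s,p)$. If $\beta=0$, then $X$ is the Orlicz space of $\exp(t^{p'})-1$ with $p'=n/(n-s)$, and (1.2) is called HT$(s)$.

We use the distance form of the John condition, which is equivalent to the usual one [NV, Theorem 2.16]. Thus $\Omega$ is a *John domain* if, for some $\varepsilon>0$, every $x\in\Omega$ can be joined to $x_0$ by a curve in $\Omega$ on which
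$$d(y)\ge\varepsilon|x-y|.\tag{1.3}$$
The *Assouad dimension* $\dim_AF$ is the infimum of those $\lambda$ for which every $F\cap B(z,R)$ can be covered by $C_\lambda(R/r)^\lambda$ balls of radius $r$, for all $0<r<R$.

### Known results

John domains support the classical Sobolev–Poincaré inequality (Bojarski [Bo]). Buckley and Koskela [BK1] proved the converse for domains with a *separation property*. In [BK2] they proved that, for domains with a *slice property*, the Trudinger inequality is equivalent to the weak carrot (quasihyperbolic boundary) condition. Buckley [Bu] later used a capacitary side condition in place of the slice property.

Zhou [Z] proved the following for the imbeddings above.

* HSP$(s,p)$ implies the connectivity condition LLC(2).
* John domains support HSP$(s,p)$, and the converse holds under the separation property.
* Weak carrot domains support HT$(s)$, and the converse holds under the slice property.

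Later converses also assume separation. This is the case for weighted Poincaré inequalities [JKK], for improved fractional inequalities [DIV, G], and for the boxing and trace inequalities in the 2026 papers [HLLW, SWZ]. The hypothesis cannot simply be deleted; see the examples in [BK1, SWZ]. For arbitrary domains, the criteria I know of are of Maz'ya's type [M, HK, G]. They require a capacity estimate for every subset of $\Omega$.

### New results

A *barrier for $x\in\Omega$* is a finite or countable family of balls $B(z_i,a_i)$, with centres $z_i\in\partial\Omega$, whose union meets every curve in $\Omega$ from $x$ to $x_0$. We consider two conditions, each required for all $x$ and all barriers for $x$, with a fixed $c>0$:
$$\sum_i\Big(\frac{a_i}{|x-z_i|}\Big)^{n-sp}\ge c,\tag{B}$$
$$\sup_{R>0}\ \sum_{i:\,|x-z_i|\le R}\Big(\frac{a_i}R\Big)^{n-sp}\ge c.\tag{B$'$}$$
Clearly (B′) implies (B).

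For $p>1$ we need a weighted version. Let $\mathcal W$ be the Whitney decomposition of $\Omega$ specified in Section 2. Write $\ell(P)$ for the diameter of a cube $P$, and fix $Q_0\in\mathcal W$ containing $x_0$. Let $\mathcal W(x,r)$ be the family of cubes in $\mathcal W$ that meet the open ball $B(x,r)$.

A *chain* is a sequence $(P_0,\dots,P_m)$ of distinct cubes in which consecutive cubes intersect. A *weight* is a function $\rho:\mathcal W\to[0,\infty)$. Put
$$f_\rho(P)=\inf\Big\{\sum_{i<m}\rho(P_i):\ (P_0,\dots,P_m)\text{ is a chain from }P\text{ to }Q_0\Big\},$$
$$E(\rho,\mathcal A)=\sum_{P\in\mathcal A}\rho(P)^p\ell(P)^\beta,\qquad E(\rho)=E(\rho,\mathcal W).$$
For $x\in\Omega$ and $k\ge0$ put
$$r_k=2^kd(x),\qquad w_k(\rho,x)=r_k^{-\beta}E(\rho,\mathcal W(x,r_k)),\qquad \mathbf W\rho(x)=\sum_{k\ge0}w_k(\rho,x)^{1/p}.$$
The weighted condition is
$$f_\rho(Q)\le C\,\mathbf W\rho(x)\qquad\text{for all weights $\rho$ and all }x\in Q\in\mathcal W.\tag{W}$$
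It is tested at one point at a time. For each weight it asks for a short chain from $x$ to $x_0$. In a John domain a single chain serves all weights.

**Theorem 1.** *Let $\Omega$ be any bounded domain and let $sp<n$.*

(a) *HSP$(s,p)$ holds if and only if (W) holds.*

(b) *HSP$(s,p)$ implies (B′).*

(c) *If $p\le1$, then HSP$(s,p)$, (B) and (B′) are equivalent. In particular, for $p\le 1$ the validity of the imbedding depends only on the product $sp$.*

Zhou's LLC(2) theorem is essentially part (b) for barriers consisting of one ball. His John criterion follows from Theorem 1 in a few lines (Section 4.1).

**Theorem 2.** *Let $\Omega$ be any bounded domain.*

(a) *If $\dim_A\partial\Omega<n-sp$, then HSP$(s,p)$ holds if and only if $\Omega$ is a John domain.*

(b) *The following are equivalent: $\Omega$ is a John domain; HSP$(s,p)$ holds for all $(s,p)$ with $sp<n$; HSP$(s_j,p_j)$ holds along some sequence with $s_jp_j\to0$.*

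(c) *For each $\alpha\in(0,1]$ there is a bounded non-John domain whose boundary has Assouad dimension $n-\alpha$ and which supports HSP$(s,p)$ exactly when $\alpha\le sp<n$.*

Part (a) applies, for example, to every domain with Ahlfors $(n-1)$-regular boundary when $sp<1$. It is vacuous for $sp\ge1$, and (c) with $\alpha=1$ shows that this is unavoidable.

Call $\rho$ *admissible* for $\mathcal A\subset\mathcal W$ if $f_\rho\ge1$ on $\mathcal A$. Define
$$\operatorname{Mod}\mathcal A=\inf\{E(\rho):\rho\text{ is admissible for }\mathcal A\},$$
with $\inf\emptyset=\infty$. This is the modulus of the family of chains from $\mathcal A$ to $Q_0$. Put $L(t)=\log(e+1/t)$ and
$$\psi(t)=t^\beta\quad(\beta>0),\qquad\qquad \psi(t)=L(t)^{1-p}\quad(\beta=0).$$
The diameter and the measure $|\mathcal A|$ of a family of cubes are those of its union.

**Theorem 3.** *Let $\Omega$ be any bounded domain and let $n-1<sp\le n$. Then (1.2) holds if and only if*
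$$\operatorname{Mod}\sigma\ge c\,\psi(\operatorname{diam}\sigma)\qquad\text{for every chain }\sigma.\tag{C}$$
*If $s<1$ and $p=n/s$, then single cubes suffice: HT$(s)$ holds if and only if*
$$\operatorname{Mod}\{Q\}\ge c\,L(\ell(Q))^{1-p}\qquad\text{for every }Q\in\mathcal W.\tag{S}$$

The weak carrot condition says that each $Q$ is joined to $Q_0$ by one chain of at most $CL(\ell(Q))$ cubes. This gives (S) by Hölder's inequality. For $s=1$ and $p=n$, a capacity estimate of type (C) was proved in weak carrot domains by Koskela, Onninen and Tyson [KOT]. Theorem 3 shows that such an estimate is equivalent to the Trudinger inequality.

**Other inequalities.** By Proposition 4 below, on every bounded domain:

* for $s=1$ and $1\le p\le n$, (1.2) is equivalent to the classical inequality $\|u-u_\Omega\|_X\le C\|\nabla u\|_{L^p(\Omega)}$;
* for $s<1$, $1\le p<n/s$ and $0<\tau<1$, (1.2) is equivalent to the improved fractional inequality
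$$\|u-u_\Omega\|_{L^q(\Omega)}^p\le C\int_\Omega\int_{B(x,\tau d(x))}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dy\,dx.\tag{1.4}$$

So the theorems also cover the settings of [BK1, BK2, DIV]. For instance, the classical $W^{1,1}$ Sobolev–Poincaré inequality holds exactly when (B) holds with exponent $n-1$.

The proofs use Maz'ya's truncation [M], Hedberg's maximal function argument [He], and an iteration over levels in the spirit of Kilpeläinen and Malý [KM]. The examples combine the idea of deleting a countable set, from [BK1], with Rohde's snowflakes [R].

## 2. Preliminaries

Constants may depend on $n,s,p,\Omega,x_0$, on the parameter $M$ below, and on the constants in the hypotheses. They never depend on points, weights, barriers or families of cubes.

### 2.1. Whitney cubes

Fix $M\ge100$. Let $\mathcal W$ consist of the maximal closed dyadic cubes $P$ with $\operatorname{dist}(P,\mathbb R^n\setminus\Omega)\ge M\ell(P)$, and let $x_P$ be the centre of $P$. These cubes cover $\Omega$, have disjoint interiors, and satisfy
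$$M\ell(P)\le d(y)\le3M\ell(P)\qquad(y\in P).$$
The diameters of intersecting cubes differ by a factor of at most $2$. We use the following elementary facts.

**(F1)** If $x\in\overline\Omega$ and $r\ge d(x)$, then each $P\in\mathcal W(x,r)$ has $\ell(P)\le r/50$ and lies in $B(x,\frac54r)$.

**(F2)** If all cubes of $\mathcal S$ have $\ell(P)\le h$, then $\sum_{P\in\mathcal S}\ell(P)^{p+\beta}\lesssim h^{p(1-s)}|\mathcal S|$. This holds because $p+\beta=n+p(1-s)$.

**(F3)** If a chain meets both $B(z,a)$ and the complement of $B(z,b)$, where $a<b$, then those of its cubes that meet $B(z,b)$ have diameters summing to at least $b-a$.

**(F4)** If $x\in Q$, the cubes that meet a given curve in $\Omega$ from $x$ to $x_0$ contain a chain from $Q$ to $Q_0$.

**(F5)** We have $f_\rho(Q_0)=0$, and $f_\rho(P)\le\rho(P)+f_\rho(P')$ whenever $P\cap P'\ne\emptyset$. Put
$$J(P)=[f_\rho(P)-\rho(P),\,f_\rho(P)].$$
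Along any chain $(P_0,\dots,P_m=Q_0)$, the intervals $J(P_i)$ with $i<m$ cover $(0,f_\rho(P_0))$. Indeed, if $P_{i+1}$ is the first cube with $f_\rho\le t$, then $t\in J(P_i)$.

We also have $L(ab)\le L(a)+L(b)\le2L(a)L(b)$. Hence $\psi(ab)\gtrsim\psi(a)\psi(b)$ in all cases.

### 2.2. Reduction to an isocapacitary inequality

We use the known imbeddings on balls; see [H, Theorem 8.7] and [Z, Lemmas 2.3 and 4.1]. If (1.1) holds for all $x,y$ outside a null set in the ball $4B$, then
$$\begin{aligned}\|u-u_B\|_{L^q(B)}&\lesssim\|g\|_{L^p(4B)}&&(\beta>0),\\ \|u-u_B\|_{L^t(B)}&\lesssim t^{1/p'}|B|^{1/t}\|g\|_{L^p(4B)}\quad\text{for all }t\ge1&&(\beta=0).\end{aligned}\tag{2.1}$$
The second line is the usual reformulation of exponential integrability. Likewise, for $\beta=0$ we have $\|v\|_X\simeq\sup_{t\ge p}t^{-1/p'}\|v\|_{L^t(\Omega)}$.

The next proposition is a Whitney-cube version of Maz'ya's criterion.

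**Proposition 4.** *The imbedding (1.2) holds if and only if*
$$\operatorname{Mod}\mathcal A\ge c\,\psi(|\mathcal A|^{1/n})\qquad\text{for all nonempty }\mathcal A\subset\mathcal W.\tag{I}$$
*In the ranges stated in Section 1, it is also equivalent to the classical inequality and to (1.4).*

*Proof.* **(1.2) implies (I).** Let $\rho$ be admissible for $\mathcal A$. Take a smooth partition of unity $\varphi_P$ with $\operatorname{supp}\varphi_P\subset\frac98P$ and $|\nabla\varphi_P|\lesssim1/\ell(P)$. Then $\varphi_P=1$ on $\frac12P$. Put
$$u=\sum_P\min\{f_\rho(P),1\}\varphi_P.$$
By (F5), on $P$ we have $|\nabla u|\lesssim\ell(P)^{-1}\sum_{P'\cap P\ne\emptyset}\rho(P')$.

For fixed $\tau\in(0,1)$ let
$$g(y)=d(y)^{1-s}\sup_{B(y,\tau d(y))}|\nabla u|.$$
As $y$ ranges over $P$, these balls meet only cubes of size comparable to $\ell(P)$ within distance $C\ell(P)$ of $P$. Hence $\|g\|_p^p\lesssim E(\rho)$. With $\tau=1/2$, the function $g$ satisfies (1.1).

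Since $u=0$ on $\frac12Q_0$, we get $\|u\|_X\lesssim\|u-u_\Omega\|_X\lesssim E(\rho)^{1/p}$. Since $u=1$ on a set of measure $2^{-n}|\mathcal A|$, we get $\|u\|_X^p\gtrsim\psi(|\mathcal A|^{1/n})$. This proves (I).

**(I) implies (1.2).** Regard $f=f_\rho$ as a step function on $\Omega$. We first show that
$$\|f_\rho\|_X\lesssim E(\rho)^{1/p}.\tag{2.2}$$
Let $\beta=0$. The weight $\rho/t$ is admissible for $\{f\ge t\}$, so (I) gives
$$|\{f\ge t\}|\le C\exp\big(-c\,(t/E(\rho)^{1/p})^{p'}\big).$$
This implies (2.2).

Let $\beta>0$. For $j\in\mathbb Z$, let $\rho_j(P)$ be the length of $J(P)\cap[2^{j-1},2^j]$. By (F5), $2^{1-j}\rho_j$ is admissible for $\{f\ge2^j\}$. For fixed $P$, the nonzero numbers $\rho_j(P)$ are at most $\rho(P)$, and all but at most two of them are distinct powers of $2$. So $\sum_j\rho_j(P)^p\lesssim\rho(P)^p$. As $p/q=\beta/n<1$,
$$\|f\|_q^p\lesssim\sum_j2^{jp}|\{f\ge2^j\}|^{\beta/n}\lesssim\sum_jE(\rho_j)\lesssim E(\rho).$$

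Now let $u,g$ satisfy (1.1). The ball $B_P=B(x_P,4\ell(P))$ contains every cube that meets $P$. The balls $4B_P$ have bounded overlap, and (1.1) holds throughout each of them, outside a null set. Put $g_P=\|g\|_{L^p(4B_P)}$, so that $\sum_P g_P^p\lesssim\|g\|_p^p$. By (2.1),
$$|u_P-u_{P'}|\le\rho(P):=C\ell(P)^{-\beta/p}g_P\qquad\text{whenever }P\cap P'\ne\emptyset.$$
Thus $|u_P-u_{Q_0}|\le f_\rho(P)$ and $E(\rho)\lesssim\|g\|_p^p$.

Raise (2.1) to the power $q$, or to the power $t\ge p$ when $\beta=0$, and sum over $P$. This gives $\|u-\sum_Pu_P1_P\|_X\lesssim\|g\|_p$. Together with (2.2) it yields $\|u-u_{Q_0}\|_X\lesssim\|g\|_p$, and (1.2) follows.

**The other inequalities.** In the first part, $|\nabla u|\le g$ if $s=1$, and the inner integral in (1.4) is at most $Cg(x)^p$ if $s<1$. So either inequality implies (I).

In the second part, replace (2.1) by the classical or fractional inequality on balls, taking respectively
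$$g_P=\|\nabla u\|_{L^p(B_P)}\qquad\text{or}\qquad g_P^p=\int_{B_P}\int_{B_P}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dy\,dx.$$
In the fractional case choose $M\ge100/\tau$, so that $B_P\subset B(x,\tau d(x))$ for $x\in B_P$. This choice is harmless, because neither (1.2) nor (1.4) involves $M$. ∎

### 2.3. Localization

**Lemma 5.** *Let $f=f_\rho$, $x\in\Omega$, $r\ge d(x)$ and $0\le b<a$. Put $\mathcal S=\{P\in\mathcal W(x,2r):f(P)>b\}$. Then*
$$\operatorname{Mod}\{P\in\mathcal W(x,r):f(P)\ge a\}\lesssim\frac{E(\rho,\mathcal W(x,2r))}{(a-b)^p}+r^{-p}\sum_{P\in\mathcal S}\ell(P)^{p+\beta}.$$
*The last term is at most $Cr^{-sp}|\mathcal S|$.*

*Proof.* It suffices to show that $\big(\rho/(a-b)+\ell/r\big)1_{\mathcal S}$ is admissible. A chain from the given family to $Q_0$ starts in $\mathcal S$ and ends outside it. Let $P_j$ be its first cube outside $\mathcal S$.

If $f(P_j)\le b$, then $\sum_{i<j}\rho(P_i)\ge a-b$ by (F5). Otherwise $P_j$ misses $B(x,2r)$. As $P_{j-1}$ meets $P_j$, (F3) gives $\sum_{i<j}\ell(P_i)\ge r$.

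The last assertion follows from (F1) and (F2). ∎

## 3. Proof of Theorem 1

In this section $0<\beta<n$. By Proposition 4 we may replace HSP$(s,p)$ by (I).

### 3.1. (I) implies (W)

Fix $x\in Q$ and $\rho$, and write $f=f_\rho$. For a small $\theta>0$ define
$$t_k=\inf\big\{t\ge0:\ |\{P\in\mathcal W(x,r_k):f(P)>t\}|\le\theta r_k^n\big\}.$$
These numbers are finite, and $t_k=0$ for large $k$. Within $\mathcal W(x,r_k)$, the set $\{f>t_k\}$ has measure at most $\theta r_k^n$. If $t_k>0$, the set $\{f\ge t_k\}$ there has measure at least $\theta r_k^n$. Since $|Q|\simeq r_0^n$, we have $t_0\ge f(Q)$ when $\theta$ is small.

Suppose $t_k>t_{k+1}$. Apply (I) and Lemma 5 with $r=r_k$, $a=t_k$ and $b=t_{k+1}$:
$$c\,\theta^{\beta/n}r_k^\beta\le C\,\frac{E(\rho,\mathcal W(x,r_{k+1}))}{(t_k-t_{k+1})^p}+C\theta r_k^\beta .$$
Here $c$ and $C$ do not depend on $\theta$. Since $\beta/n<1$, we can fix $\theta$ so small that the last term is at most half the left side. Then
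$$t_k-t_{k+1}\lesssim w_{k+1}(\rho,x)^{1/p}.$$
This also holds trivially when $t_k\le t_{k+1}$. Summing over $k$ gives $f(Q)\le t_0\lesssim\mathbf W\rho(x)$.

### 3.2. (W) implies (I)

This is the case $\kappa=1/p$ of the following lemma, which completes the proof of (a).

**Lemma 6.** *Let $\kappa>0$. Suppose that $\sum_kw_k(\rho,x)^\kappa\ge c$ whenever $x\in Q$ and $f_\rho(Q)\ge1$. Then (I) holds.*

*Proof.* Let $\rho$ be admissible for $\mathcal A$, with $0<E=E(\rho)<\infty$. Put
$$H_\rho=\sum_P\rho(P)^p\ell(P)^\beta|P|^{-1}1_P,\qquad\text{so that }\int H_\rho=E.\tag{3.1}$$
Let $\mathcal M$ be the Hardy–Littlewood maximal operator. By (F1),
$$w_k(\rho,x)\lesssim\min\{r_k^{sp}\mathcal MH_\rho(x),\ r_k^{-\beta}E\}.$$
Split the sum over $k$ where $r_k^n=E/\mathcal MH_\rho(x)$. For $x\in\bigcup\mathcal A$ this gives
$$1\lesssim\big(E^{sp/n}\mathcal MH_\rho(x)^{\beta/n}\big)^\kappa.$$
Thus $\mathcal MH_\rho\gtrsim E^{-sp/\beta}$ on $\bigcup\mathcal A$. The weak $(1,1)$ inequality yields $|\mathcal A|\lesssim E^{1+sp/\beta}=E^{n/\beta}$. ∎

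### 3.3. (I) implies (B′)

Let $x\in Q$, and let $B_i=B(z_i,a_i)$ be a barrier for $x$ such that
$$\sum_{|x-z_i|\le R}a_i^\beta\le\varepsilon R^\beta\qquad\text{for all }R>0.\tag{3.2}$$
We derive a contradiction if $\varepsilon$ is smaller than a fixed constant. Taking $R=|x-z_i|$, we may assume that $a_i\le|x-z_i|/10$ for all $i$.

Put $\mathcal F_i=\mathcal W(z_i,2a_i)$ and $\mathcal F=\bigcup_i\mathcal F_i$. By (F1), the cubes of $\mathcal F_i$ have diameter at most $a_i/25$ and lie in $3B_i$. In particular $Q\notin\mathcal F$.

Let $\mathcal A$ consist of the cubes joined to $Q$ by a chain that misses $\bigcup_i B_i$. Then $Q\in\mathcal A$, and $Q_0\notin\mathcal A$ by the barrier property. For $r\ge d(x)$ put
$$\mathcal A_r=(\mathcal A\setminus\mathcal F)\cap\mathcal W(x,r),\qquad\mathcal S=\mathcal A\cap\mathcal W(x,2r),\qquad N=\{i:\mathcal F_i\cap\mathcal S\ne\emptyset\}.$$
For $i\in N$ we have $|x-z_i|\le2r+3a_i$. Hence $|x-z_i|\le3r$ and $a_i\le r$. By (3.2),
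$$\sum_{i\in N}a_i^\beta\lesssim\varepsilon r^\beta,\qquad|\mathcal S|\le|\mathcal A_{2r}|+C\sum_{i\in N}a_i^n\le|\mathcal A_{2r}|+C\varepsilon r^n.\tag{3.3}$$

Define $\rho=0$ outside $\mathcal S$, and
$$\rho(P)=\frac{\ell(P)}r+\sup_{i:\,P\in\mathcal F_i}\frac{2\ell(P)}{a_i}\qquad(P\in\mathcal S),$$
where an empty supremum is $0$. We check that $\rho$ is admissible for $\mathcal A_r$. Take a chain from $\mathcal A_r$ to $Q_0$, and let $P_j$ be its first cube outside $\mathcal S$.

* If $P_j$ misses $B(x,2r)$, the diameters of the earlier cubes sum to at least $r$.
* Otherwise $P_j\notin\mathcal A$, so $P_j$ meets some $B_i$ and lies in $\frac32B_i$. Since $P_0$ misses $2B_i$, (F3) shows that the diameters of the earlier cubes belonging to $\mathcal F_i$ sum to at least $a_i/2$.

In both cases the chain has $\rho$-length at least $1$.

By (F2), $\sum_{P\in\mathcal F_i}(\ell(P)/a_i)^p\ell(P)^\beta\lesssim a_i^\beta$. So (I) gives
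$$|\mathcal A_r|^{\beta/n}\lesssim E(\rho)\lesssim r^{-sp}|\mathcal S|+\sum_{i\in N}a_i^\beta.$$
By (3.3), the function $v(r)=r^{-n}|\mathcal A_r|$ therefore satisfies
$$v(r)^{\beta/n}\le C_1\big(\varepsilon+v(2r)\big)\qquad(r\ge d(x)).$$
Take $\varepsilon$ so small that $(2C_1\varepsilon)^{n/\beta}\le\varepsilon$. Then $v(2r)\le\varepsilon$ implies $v(r)\le\varepsilon$. Since $v(r)\to0$ as $r\to\infty$, downward induction gives $v(d(x))\le\varepsilon$. But $v(d(x))\ge|Q|/d(x)^n\gtrsim1$. This is a contradiction for small $\varepsilon$, and (b) is proved.

### 3.4. (B) implies (I) when $p\le1$

For each cube $P$, let $z_P\in\partial\Omega$ be a point nearest to $x_P$, and put $a_P=4M\ell(P)$. Then $P\subset B(z_P,a_P)$.

Let $x\in Q$ and $f_\rho(Q)\ge1$, and put $D_P=a_P+|x-z_P|$. For each $t\in(0,1)$, (F4) and (F5) show that the balls $B(z_P,a_P)$ with $t\in J(P)$ form a barrier for $x$. Since $a_P/D_P\ge\frac12\min\{1,a_P/|x-z_P|\}$, condition (B) gives
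$$\sum_{P:\,t\in J(P)}(\ell(P)/D_P)^\beta\gtrsim1.$$
Integrate over $t\in(0,1)$. As $|J(P)\cap(0,1)|\le\min\{1,\rho(P)\}\le\rho(P)^p$, we obtain
$$\sum_P\rho(P)^p(\ell(P)/D_P)^\beta\gtrsim1.$$
We have $D_P>d(x)$. So the least $k$ with $r_k\ge D_P$ satisfies $r_k\le2D_P$, and $P\in\mathcal W(x,r_k)$. Hence $\sum_kw_k(\rho,x)\gtrsim1$, and Lemma 6 with $\kappa=1$ gives (I). Together with (b), this proves (c). ∎

## 4. Proof of Theorem 2

### 4.1. John domains and Zhou's criterion

For $x\in\overline\Omega$ and $\Lambda\ge1$ put
$$\mathcal V_\Lambda(x)=\{P:|x-x_P|\le\Lambda\ell(P)\}.$$
This family contains boundedly many cubes of each size. Every cube that meets a curve satisfying (1.3) belongs to $\mathcal V_\Lambda(x)$ with $\Lambda=1+3M/\varepsilon$.

Let $x\in\Omega$ and $P\in\mathcal V_\Lambda(x)$. Then $d(x)\le(3M+\Lambda)\ell(P)$. The least $k$ with $r_k>(3M+\Lambda)\ell(P)$ therefore satisfies $r_k\simeq\ell(P)$ and $P\in\mathcal W(x,r_k)$. So $\rho(P)\lesssim w_k(\rho,x)^{1/p}$. Each $k$ arises from boundedly many $P$, and hence
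$$\sum_{P\in\mathcal V_\Lambda(x)}\rho(P)\le C_\Lambda\mathbf W\rho(x).\tag{4.1}$$
By (F4), John domains satisfy (W). So they support HSP$(s,p)$ whenever $sp<n$.

Zhou's converse also follows. The separation property provides a curve from $x$ to $x_0$ such that, for each $y$ on it, the ball $B=B(y,C_0d(y))$ either contains $x$ or has boundary separating $x$ from $x_0$ in $\Omega$. In the second case, let $z\in\partial\Omega$ be nearest to $y$. The single ball $B(z,(C_0+2)d(y))$ is then a barrier, so Theorem 1(b) gives $|x-z|\lesssim d(y)$. In both cases $|x-y|\lesssim d(y)$, which is (1.3).

### 4.2. Proof of (a)

Assume HSP$(s,p)$, and choose $\lambda$ with $\dim_A\partial\Omega<\lambda<\beta$. Let $x\in\Omega$ and $0<\varepsilon<1/2$. Suppose that
$$T=\{y\in\Omega:d(y)<\varepsilon|x-y|\}$$
meets every curve from $x$ to $x_0$. If $y\in T$ and $z\in\partial\Omega$ is nearest to $y$, then $|y-z|<2\varepsilon|x-z|$.

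For each $j\in\mathbb Z$, cover $\{z\in\partial\Omega:2^{j-1}<|x-z|\le2^j\}$ by at most $C\varepsilon^{-\lambda}$ balls of radius $\varepsilon2^j$ centred in this set. The tripled balls cover $T$, so they form a barrier. For this barrier,
$$\sum_{|x-z_i|\le R}a_i^\beta\lesssim\sum_{2^{j-1}<R}\varepsilon^{-\lambda}(\varepsilon2^j)^\beta\lesssim\varepsilon^{\beta-\lambda}R^\beta\qquad\text{for all }R>0.$$
This contradicts (B′) if $\varepsilon$ is small, independently of $x$. So some curve from $x$ to $x_0$ avoids $T$, and $\Omega$ is a John domain. The converse was shown in Section 4.1.

### 4.3. Proof of (b)

We claim that HSP$(s,p)$ for a single pair with $sp<1$ implies $\dim_A\partial\Omega<n$. Given the claim, (a) applies to $(s_j,p_j)$ for large $j$, and (b) follows.

Let $z\in\partial\Omega$ and $0<r<d(x_0)$. The set $Y=\Omega\cap\partial B(z,r)$ is nonempty. Put $h=\sup_Yd$. We show that $h\gtrsim r$, and we may assume $h\le r/4$.

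Choose $x\in\Omega\cap B(z,r/4)$ and a maximal $h$-separated set $\{y_i\}\subset Y$. This set has at most $C(r/h)^{n-1}$ points. Let $z_i\in\partial\Omega$ be nearest to $y_i$. The balls $B(z_i,3h)$ cover $Y$, so they form a barrier for $x$, and $|x-z_i|\ge r/2$. By Theorem 1(b),
$$1\lesssim(r/h)^{n-1}(h/r)^{n-sp}=(h/r)^{1-sp}.$$
So $h\gtrsim r$, and $B(z,2r)$ contains a ball of radius $cr$ that misses $\partial\Omega$. The bounded set $\partial\Omega$ is therefore porous. Porous subsets of $\mathbb R^n$ have Assouad dimension less than $n$ [L, Theorem 5.2]. This proves the claim.

### 4.4. Proof of (c)

**A snowflake.** Put $\lambda=2-\alpha\in[1,2)$ and fix $\omega\in(4^{-1/\lambda},1/2)$. Rohde's construction starts from the unit square. At each step, every edge is replaced either by four collinear edges of relative length $1/4$, or by an outward von Koch arc with four edges of relative length $\omega$. Every limit curve is a quasicircle [R, Theorem 1.1].

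We make the same choice for all $4^m$ edges of generation $m$, so they have a common length $l_m$. Put $T_m=(4^{-m}e^{\sqrt m})^{1/\lambda}$. Use the ratio $\omega$ if $l_m<T_m$, and the ratio $1/4$ otherwise. Since $T_{m+1}/T_m\in[1/4,\omega]$ for large $m$, we get $l_m\simeq T_m$.

The limit curve $S$ consists of $4^m$ arcs of generation $m$, each of diameter comparable to $l_m$. By the bounded turning property of quasicircles, their endpoints are $cl_m$-separated. So a disc of radius $l_m$ meets boundedly many of these arcs, and hence at most $C4^i$ arcs of generation $m+i$. As $(l_m/l_{m+i})^\lambda\gtrsim4^ie^{-\sqrt i}$, it follows that $\dim_AS\le\lambda$.

Let $\nu_0$ be the probability measure on $S$ that gives mass $4^{-m}$ to each arc of generation $m$. Then $\nu_0(B(z,l_m))\lesssim l_m^\lambda e^{-\sqrt m}$.

Let $D$ be the interior of $S$. Let $U$ be a small similar copy of $D\times(0,1)^{n-2}$ with $0\in U$ and $\overline U\subset B(0,1)$. Then $\dim_A\partial U\le n-\alpha$. Since $4^{-m}\le l_m\le 2^{-m}$, the product of $\nu_0$ with Lebesgue measure gives a probability measure $\nu$ on $\partial U$ with
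$$\nu(B(z,2^{-k}))\lesssim2^{-k(n-\alpha)}e^{-c_0\sqrt k}\qquad(z\in\mathbb R^n,\ k\ge0)\tag{4.2}$$
for some $c_0>0$.

Both $U$ and $B(0,3)\setminus\overline U$ are John domains. Indeed, the two sides of a quasicircle within a large disc are John domains, and the John property is preserved by products and by connected finite unions.

**The domain.** For $j\ge1$ put $y_j=2^{-j}e_1$, $\delta_j=2^{-j}/100$ and $U_j=y_j+\delta_jU$. Let $\nu_j$ be the copy of $\nu$ on $\partial U_j$. Let $N_j$ be a finite $e^{-j^2}$-dense subset of $\partial U_j$. Define
$$\Omega=B(0,2)\setminus\Big(\{0\}\cup\bigcup_jN_j\Big),\qquad x_0=e_2.$$
Every curve from $y_j$ to $x_0$ crosses $\partial U_j$ at a point $y$ with $d(y)\le e^{-j^2}$ and $|y-y_j|\gtrsim2^{-j}$. So $\Omega$ is not a John domain.

Next, $\dim_A\partial\Omega\le n-\alpha$. To see this, fix $\mu>n-\alpha$, a ball of radius $R$, and $r<R$. At most one $\partial U_j$ with $\delta_j>R$ meets the ball. The sets $\partial U_j$ with $r<\delta_j\le R$ are covered by $\sum_j C(\delta_j/r)^\mu\lesssim(R/r)^\mu$ balls of radius $r$. Those with $\delta_j\le r$ lie in $B(0,101r)$.

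The subdomain $G=B(0,2)\setminus(\{0\}\cup\bigcup_j\overline{U_j})$ is a John domain, with the following curves.

* From a point of $B(0,1)$ outside all the balls $B(y_j,2\delta_j)$, move orthogonally away from the $x_1$-axis until reaching the unit sphere. On the way, $\operatorname{dist}(y,U_j)\ge|y-y_j|/2$ for every $j$.
* From a point of $G\cap B(y_j,2\delta_j)$, first follow a John curve of $B(y_j,3\delta_j)\setminus\overline{U_j}$ to $y_j+2\delta_je_2$, and then continue as above.
* From a point outside $B(0,1)$, move radially to the unit sphere.

In each case, finish along the unit sphere.

By the Arzelà–Ascoli theorem, John curves also issue from boundary points. So there is $\Lambda$ with the following properties. Each $z\in\Omega\cap\overline G$ is joined to $x_0$ by a curve in $\Omega$ that meets only cubes of $\mathcal V_\Lambda(z)$. Each $z\in\Omega\cap\overline{U_j}$ is joined to $y_j$ by such a curve.

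**Verification of (W) for $sp\ge\alpha$.** For $x\in\Omega\cap\overline G$, (W) follows from (4.1). So let $x\in Q\cap U_j$, and assume $\mathbf W\rho(x)<\infty$.

For any $z\in\partial U_j\setminus N_j$ we can travel $x\to y_j\to z\to x_0$ along the curves just described. The cubes of $\mathcal V_\Lambda(z)$ with $\ell(P)>\delta_j$ belong to $\mathcal V_{\Lambda+2}(x)$. Put $\mathcal P_k=\{P:2^{-k-1}\delta_j<\ell(P)\le2^{-k}\delta_j\}$. Then
$$f_\rho(Q)\le\sum_{P\in\mathcal V_{\Lambda+2}(x)}\rho(P)+\sum_{k\ge0}\ \sum_{P\in\mathcal P_k\cap\mathcal V_\Lambda(z)}\rho(P).\tag{4.3}$$
We choose $z$ by averaging. For $P\in\mathcal P_k$, (4.2) and $\beta\le n-\alpha$ give
$$\nu_j\{z:P\in\mathcal V_\Lambda(z)\}\lesssim(\ell(P)/\delta_j)^\beta e^{-c_0\sqrt k}.$$
This measure is zero unless $P\in\mathcal W(x,(\Lambda+3)\delta_j)$. Since $d(x)\le2\delta_j$, we obtain
$$\int\sum_{k\ge0}e^{c_0\sqrt k}\sum_{P\in\mathcal P_k\cap\mathcal V_\Lambda(z)}\rho(P)^p\,d\nu_j(z)\lesssim\delta_j^{-\beta}E\big(\rho,\mathcal W(x,(\Lambda+3)\delta_j)\big)\lesssim\mathbf W\rho(x)^p.\tag{4.4}$$
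As $\nu_j(N_j)=0$, there is $z\in\partial U_j\setminus N_j$ at which the integrand is at most its mean. For this $z$,
$$\rho(P)\lesssim e^{-c_0\sqrt k/p}\,\mathbf W\rho(x)\qquad\text{for all }P\in\mathcal P_k\cap\mathcal V_\Lambda(z).$$
Each of these families has boundedly many cubes. So (4.3) and (4.1) give (W).

Thus $\Omega$ supports HSP$(s,p)$ whenever $\alpha\le sp<n$. It is not a John domain, so part (a) with $(s,p)=(\alpha,1)$ forces $\dim_A\partial\Omega=n-\alpha$. Part (a) also shows that HSP$(s,p)$ fails for $sp<\alpha$. ∎

## 5. Proof of Theorem 3

Now $0\le\beta<1$. When $\beta=0$, (S) is a special case of (C). By Proposition 4 it remains to prove three implications: (I) implies (C); (S) implies (C) when $\beta=0$ and $s<1$; and (C) implies (I).

### 5.1. Deriving (C) from (I) or (S)

Let $\rho$ be admissible for a chain $\sigma$, with $0<E=E(\rho)<\infty$. Put $\delta=\operatorname{diam}\sigma$ and $f=f_\rho$, and let $H_\rho$ be as in (3.1).

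There is a point $x$ in some cube $Q\in\sigma$ such that
$$\int_{B(x,r)}H_\rho\le20Er/\delta\qquad\text{for all }r>0.$$
Otherwise the $5r$-covering lemma gives disjoint balls that violate this bound and whose fivefold enlargements cover $\bigcup\sigma$. Their radii sum to at most $\delta/20$. Since $\bigcup\sigma$ is connected, its diameter would be at most $\delta/2$, which is false.

For this $x$, (F1) gives
$$E(\rho,\mathcal W(x,r_k))\lesssim E\min\{1,r_k/\delta\}\qquad(k\ge0).\tag{5.1}$$

**The case $0<\beta<1$.** By Section 3.1 and (5.1),
$$1\lesssim\mathbf W\rho(x)\lesssim\sum_k\big(Er_k^{-\beta}\min\{1,r_k/\delta\}\big)^{1/p}\lesssim(E\delta^{-\beta})^{1/p}.$$
This is (C).

**The case $\beta=0$.** Let $\theta\in(0,1)$ be small. If we assume (I), define
$$t_k=\inf\big\{t\ge0:|\{P\in\mathcal W(x,r_k):f(P)>t\}|\le(\theta r_k^2)^n\big\}.$$
If we assume (S) and $s<1$, define instead
$$t_k=\max\{f(P):P\in\mathcal W(x,r_k),\ \ell(P)\ge\theta r_k^2\},$$
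with $\max\emptyset=0$. In both cases $t_0\ge f(Q)\ge1$ for small $\theta$. In both cases, whenever $t_k>0$,
$$\operatorname{Mod}\{P\in\mathcal W(x,r_k):f(P)\ge t_k\}\ge c\,\psi(\theta r_k^2).\tag{5.2}$$

Suppose $t_k>t_{k+1}$, and apply Lemma 5 with $r=r_k$, $a=t_k$ and $b=t_{k+1}$. With the first definition, the last term in the lemma is at most
$$Cr_k^{-n}(\theta r_k^2)^n=C(\theta r_k)^n.$$
With the second definition, all cubes of $\mathcal S$ have diameter less than $4\theta r_k^2$. By (F2), the last term is then at most
$$Cr_k^{-p}(\theta r_k^2)^{p-n}r_k^n=C(\theta r_k)^{p-n},$$
and $p>n$ because $s<1$. So in either case there is $\eta>0$ such that
$$c\,\psi(\theta r_k^2)\le C\,\frac{E(\rho,\mathcal W(x,r_{k+1}))}{(t_k-t_{k+1})^p}+C(\theta r_k)^\eta,$$
with $c$ and $C$ independent of $\theta$.

We have $\psi(\theta r^2)\ge\psi((\theta r)^2)$, and $y^\eta/\psi(y^2)\to0$ as $y\to0$. So we can fix $\theta$ such that the last term is at most half the left side whenever $r_k\le\operatorname{diam}\Omega$. For this fixed $\theta$ we have $\psi(\theta r^2)\gtrsim L(r)^{1-p}$.

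Let $K\ge0$ be the least index with $r_K\ge\delta$. For $k<K$, (5.1) now gives
$$t_k-t_{k+1}\lesssim L(r_k)^{1/p'}(Er_k/\delta)^{1/p}.$$
If $t_K>0$, the weight $\rho/t_K$ is admissible for the family in (5.2) with $k=K$. Hence $t_K\lesssim L(\delta)^{1/p'}E^{1/p}$. Summing over $k<K$ and using $L(r_k)\le2L(\delta)L(r_k/\delta)$, we get
$$1\le t_0\lesssim L(\delta)^{1/p'}E^{1/p}.$$
Thus $E\gtrsim L(\delta)^{1-p}$, which is (C).

### 5.2. (C) implies (I)

By monotonicity of the modulus, it suffices to treat finite $\mathcal A$. Let $\rho$ be admissible for $\mathcal A$, with $E=E(\rho)<\infty$, and put $f=f_\rho$.

For $Q\in\mathcal A$ and $0\le t<1$, let $\mathcal C_Q(t)$ consist of the cubes joined to $Q$ by a chain in $\{f>t\}$. Put $\delta_Q(t)=\operatorname{diam}\mathcal C_Q(t)$. This is a positive nonincreasing function of $t$.

Let $0\le t<t'<1$. The weight $\rho1_{\mathcal C_Q(t)}/(t'-t)$ is admissible for $\mathcal C_Q(t')$: follow a chain up to its first cube with $f\le t$ and apply (F5). Any two cubes of $\mathcal C_Q(t')$ lie on a chain within $\mathcal C_Q(t')$. So (C) gives
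$$E(\rho,\mathcal C_Q(t))\gtrsim(t'-t)^p\,\psi(\delta_Q(t')).\tag{5.3}$$
Put $\Delta=\max_{Q\in\mathcal A}\delta_Q(1/2)$. Taking $t=0$ and $t'=1/2$ yields
$$\psi(\Delta)\lesssim E.\tag{5.4}$$

We claim that, for a small fixed $\kappa>0$, every $Q\in\mathcal A$ has a level $t\in[1/2,1)$ with
$$E(\rho,\mathcal C_Q(t))\ge\kappa\,\psi(\Delta)\,\delta_Q(t)/\Delta.\tag{5.5}$$
Suppose this fails for some $Q$. Partition $[1/2,1)$ into the intervals
$$I_j=\{t\in[1/2,1):2^{-j-1}\Delta<\delta_Q(t)\le2^{-j}\Delta\},\qquad j\ge0.$$
For $t<t'$ in $I_j$, (5.3) and the failure of (5.5) give
$$(t'-t)^p\,\psi(2^{-j-1})\,\psi(\Delta)\lesssim\kappa\,\psi(\Delta)\,2^{-j}.$$
Therefore
$$\frac12=\sum_j|I_j|\lesssim\kappa^{1/p}\sum_{j\ge0}\Big(\frac{2^{-j}}{\psi(2^{-j-1})}\Big)^{1/p}.$$
The series converges because $\beta<1$. For small $\kappa$ this is a contradiction, which proves the claim.

For each $Q\in\mathcal A$, choose a family $\mathcal C_Q(t)$ satisfying (5.5). Any two of the chosen families are nested or disjoint. So the maximal ones are disjoint and cover $\mathcal A$. Let $\delta_i\le\Delta$ be their diameters. By (5.5), $\sum_i\delta_i\lesssim\Delta E/\psi(\Delta)$. Hence
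$$|\mathcal A|\lesssim\sum_i\delta_i^n\lesssim\frac{\Delta^nE}{\psi(\Delta)}.$$

If $\beta>0$, then (5.4) gives $|\mathcal A|\lesssim\Delta^{n-\beta}E\lesssim E^{n/\beta}$, which is (I).

If $\beta=0$, we may assume $E\le1$, because $\psi\le1$. The ratio $\Delta^{n-1}/\psi(\Delta)$ is bounded, so $|\mathcal A|\lesssim\Delta$. Therefore $L(\Delta)\lesssim L(|\mathcal A|^{1/n})$. By (5.4), $\psi(|\mathcal A|^{1/n})\lesssim\psi(\Delta)\lesssim E$, which is (I). ∎

**Remark.** For every $s<1$, condition (S) is strictly weaker than the weak carrot condition. Take the domain of Section 4.4 and $\beta=0$. The integral in (4.4) is then at most $CE(\rho)$, and $\mathcal V_{\Lambda+2}(x)$ has at most $CL(d(x))$ cubes. So (4.3) and Hölder's inequality give $f_\rho(Q)\lesssim L(\ell(Q))^{1/p'}E(\rho)^{1/p}$. For $x\in\overline G$ only the first sum in (4.3) is needed. Thus (S) holds. On the other hand, the quasihyperbolic distance from $y_j$ to $x_0$ is at least $j^2-C$, while $d(y_j)\gtrsim2^{-j}$. So this domain is not a weak carrot domain.
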